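\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\A}{\mathbf A}
\newcommand{\M}{\mathbf M}
\newcommand{\ISP}{\mathbb{ISP}}
\newcommand{\QZ}{\mathbb Q/\mathbb Z}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Letter-affine automatic algebras]{A short proof that letter-affine automatic algebras are dualizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bentz, Davey, Pitkethly and Willard proved that a finite automatic algebra is
dualizable whenever, on each component of its automaton, the letters act as a
coset in an abelian permutation group. We give a short proof, based on a
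homomorphism of minimal support and a count of characters. We also show that
compatible relations of arity four always suffice for the duality. The earlier
bound grew with the number of components.
\end{abstract}

\maketitle

\section{Introduction}

McNulty asked for a description of the finite automatic algebras that are
dualizable. The purpose of this note is to simplify the proof of the main
positive result on his question, which is due to Bentz, Davey, Pitkethly and
Willard~\cite{BDPW}.

A partial automaton with states $Q$ and letters $\Sigma$ determines an
\emph{automatic algebra} $\M=\langle Q\cup\Sigma\cup\{0\};\cdot\rangle$, where the
union is disjoint. The product $q\cdot a$ is the state reached from $q$ by reading
the letter $a$, when there is one, and every other product is~$0$. These algebras
have long supplied examples for the finite basis problem, beginning with
Lyndon's~\cite{Lyn}; the history is surveyed in~\cite{BDPW}.

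The result in question, \cite[Theorem~5.2]{BDPW}, says that $\M$ is dualizable if
it is \emph{letter-affine}, meaning that on each component the letters act as a
coset in an abelian permutation group. The original proof uses several compatible
partial operations and general lemmas on binary homomorphisms to translate the
problem into one about a matrix. It then selects one special character for each
component. This requires a proposition on endomorphisms of finite abelian groups,
together with a way of extending such endomorphisms to the algebra. A second
proposition finally produces a zero column in the matrix.

Our main change is to allow all characters at once. The components have only
$\abs Q$ characters between them, and terms that involve the same character can
be merged (Claim~\ref{cl:count}). This removes the matrices, the endomorphisms
and both propositions. The partial operations and the lemmas on binary
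homomorphisms give way to one observation about a minimal support
(Claim~\ref{cl:min}). The whole proof is in Section~\ref{sec:main}. The original
argument gives a duality using relations of arity $\max(4,2n+1)$, where $n$ is
the number of components. In Section~\ref{sec:four}, which is not needed for the
main theorem, we lower this to~$4$.

Several ingredients are adapted from~\cite{BDPW}, although we prove everything
that we take from there. They are the group structure on a component
(Claim~5.6 there), a least homomorphism and the connectedness of its support
(Claims~5.10--5.12), and the use of cosets and the operation $x-y+z$
(Claims~5.22--5.25). Our merging step is close in spirit to the way
Gillibert~\cite[Section~5]{Gil} compresses many coordinates into a few affine
combinations when proving that finite affine algebras are dualizable. That
theorem, which is also due to Kearnes and Szendrei~\cite{KS}, is not used here.

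\begin{notation}
Unbracketed products are read from the left. If $s$ is an element and $L$ is a
subset of a groupoid, then $sL^*$ is the set of all products
$s\alpha_1\dotsm\alpha_r$ with $r\ge0$ and $\alpha_1,\dots,\alpha_r\in L$.
Abelian groups are written additively. As a value of a map into $M$, the symbol
$0$ is the default element of $\M$; in a group calculation it is the neutral
element.
\end{notation}

\section{Two standard tools}\label{sec:tools}

Our first tool reduces dualizability to a statement about finite algebras.
General background on natural dualities can be found in~\cite{CD}.

\begin{definition}
Let $\M$ be a finite algebra, let $\A\in\ISP(\M)$ and let
$f\colon\hom(\A,\M)\to M$. An element $\sigma\in A$ is a \emph{witness} for
homomorphisms $x_1,\dots,x_r$ if $x_i(\sigma)=f(x_i)$ for each~$i$. We call $f$
an \emph{evaluation} if one element is a witness for all homomorphisms, and
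\emph{$k$-locally an evaluation} if each list of at most $k$ homomorphisms has a
witness. As in~\cite{BDPW}, we call $\M$ \emph{$k$-dualizable} if these two
properties of $f$ are equivalent whenever $\A$ is finite.
\end{definition}

A \emph{compatible relation} is a subuniverse of a finite power of~$\M$. A set
$R$ of compatible relations \emph{yields a duality on} $\A$ if each continuous
map $\hom(\A,\M)\to M$ preserving the relations in $R$ is an evaluation. Here $M$
is discrete, and $\hom(\A,\M)$ inherits its topology and relations from~$M^A$.
The algebra $\M$ is \emph{dualizable} if some $R$ yields a duality on every
member of $\ISP(\M)$.

\begin{theorem}[Duality compactness \cite{Wil,Zad}; see {\cite[2.2.11]{CD}}]
If a finite set of compatible relations yields a duality on each finite member
of $\ISP(\M)$, then it yields a duality on each member of $\ISP(\M)$.
\end{theorem}

\begin{corollary}\label{cor:k}
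A $k$-dualizable finite algebra is dualizable.
\end{corollary}

\begin{proof}
Let $R$ consist of all $k$-ary compatible relations. Given $x_1,\dots,x_k$, the
relation $\{\,(x_1(\sigma),\dots,x_k(\sigma))\mid\sigma\in A\,\}$ belongs to $R$
and holds pointwise of $(x_1,\dots,x_k)$. If $f$ preserves it, then
$x_1,\dots,x_k$ have a witness. So each map preserving $R$ is $k$-locally an
evaluation, and compactness applies.
\end{proof}

Our second tool is elementary character theory. A \emph{character} of a finite
abelian group $P$ is a homomorphism $P\to\QZ$. There are exactly $\abs P$
characters. If $K\le P$ and $g\in P\setminus K$, then some character vanishes on
$K$ but not at~$g$.

\section{Letters acting as cosets}\label{sec:main}

The \emph{components} of an automatic algebra are the connected components of
the undirected graph on $Q$ that joins $q$ to $qa$ whenever $qa\ne0$.

\begin{definition}[{\cite[Definition~5.1]{BDPW}}]
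A finite automatic algebra is \emph{letter-affine} if, on each component, the
letters act as pairwise commuting permutations $\rho_a$, and the set
$\{\,\rho_a\mid a\in\Sigma\,\}$ is closed under
$(\rho_a,\rho_b,\rho_c)\mapsto\rho_a\rho_b^{-1}\rho_c$.
\end{definition}

\begin{theorem}\label{thm:main}
If $\M$ is a letter-affine automatic algebra, then $\M$ is dualizable.
\end{theorem}

In particular, this covers an alphabet that acts on $Q$ as a single permutation
or as an abelian group of permutations. The proof takes up the rest of the
section.

On a component $G$, the letters generate a transitive abelian permutation group,
and such a group is regular. After choosing a base state, we may therefore
regard $G$ itself as an abelian group, on which each letter $a$ acts as a
translation $q\mapsto q+a_G$. The set $\Sigma_G:=\{\,a_G\mid a\in\Sigma\,\}$ is
closed under $x-y+z$. We also note that $\M$ satisfies $xyz\approx xzy$, and that
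\begin{equation}\label{eq:total}
xy\in Q\ \text{ if }(x,y)\in Q\times\Sigma,\qquad xy=0\ \text{ otherwise.}
\end{equation}

Let $\A\in\ISP(\M)$ be finite, and let $f\colon\hom(\A,\M)\to M$ be
$(2\abs Q+3)$-locally an evaluation. By Corollary~\ref{cor:k}, it is enough to
show that $f$ is an evaluation. If $f$ is constantly $0$, then it is evaluation
at any square $\sigma\sigma$. Otherwise, fix a non-zero value $\nu$ of $f$,
taking $\nu$ to be a letter if possible. Choose $w\in f^{-1}(\nu)$ whose support
$U:=\{\,\sigma\in A\mid w(\sigma)\ne0\,\}$ is minimal under inclusion. Then $U$
is the disjoint union of
\[
S:=w^{-1}(Q)\quad\text{and}\quad L:=w^{-1}(\Sigma).
\]

By~\eqref{eq:total}, a product $\sigma\tau$ lies in $S$ if
$(\sigma,\tau)\in S\times L$, and lies outside $U$ otherwise. This gives the
following test for being a homomorphism.
\begin{itemize}
\item[$(\dagger)$] Let $v\colon A\to M$ send $S$ into $Q\cup\{0\}$, send $L$ into
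$\Sigma\cup\{0\}$, and send all other elements to~$0$. If
$v(s\alpha)=v(s)v(\alpha)$ for all $s\in S$ and $\alpha\in L$, then $v$ is a
homomorphism.
\end{itemize}
Indeed, $v(\sigma\tau)=0=v(\sigma)v(\tau)$ whenever
$(\sigma,\tau)\notin S\times L$.

Call a subset $V$ of $U$ \emph{closed} if, for all $s\in S$ and $\alpha\in L$,
\[
s\alpha\in V\iff s\in V\text{ and }\alpha\in V.
\]

\begin{claim}\label{cl:min}
Let $V$ and $V'$ be proper closed subsets of $U$.
\begin{enumerate}
\item The sets $V$ and $V'$ do not cover $w^{-1}(\nu)$.
\item For each $x\in\hom(\A,\M)$, some witness for $w,x$ lies outside $V$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $w_V$ agree with $w$ on $V$ and be $0$ elsewhere. It is a homomorphism
by~$(\dagger)$. A witness for $w,w_V$ cannot lie in $V$, for then
$f(w_V)=f(w)=\nu$, against the minimality of~$U$. Now take a witness for
$w,w_V,w_{V'}$ to get~(1), and a witness for $w,w_V,x$ to get~(2).
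\end{proof}

\begin{claim}\label{cl:letter}
If $\nu$ is a letter, then $f$ is an evaluation.
\end{claim}

\begin{proof}
Let $\alpha$ be a witness for $w$, so that $\alpha\in L$. Every subset of $L$ is
closed, and the sets $\{\alpha\}$ and $L\setminus\{\alpha\}$ cover
$w^{-1}(\nu)$. Hence $U=\{\alpha\}$, by Claim~\ref{cl:min}(1). So, for every $x$,
a witness for $w,x$ must be~$\alpha$.
\end{proof}

We may now assume that $\nu\in Q$, and so all values of $f$ lie in $Q\cup\{0\}$.
Every witness for $w$ lies in~$S$. By adding $w$ to a list, we see that
\begin{equation}\label{eq:local}
\text{any $2\abs Q+2$ homomorphisms have a witness in $S$.}
\end{equation}

\begin{claim}\label{cl:sink}
There is $t\in S$ such that $t\in sL^*$ for every $s\in S$.
\end{claim}

\begin{proof}
Choose $t\in S$ with $tL^*$ minimal, and put
$T:=\{\,s\in S\mid t\in sL^*\,\}$. Let $s\in S$ and $\alpha\in L$. Clearly
$s\alpha\in T$ implies $s\in T$. Conversely, if $s\in T$, then
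$t\alpha\in(s\alpha)L^*$, as $\A$ satisfies $xyz\approx xzy$. Minimality gives
$(t\alpha)L^*=tL^*$, so $t\in(s\alpha)L^*$ and $s\alpha\in T$.

Thus $T\cup L$ and $(S\setminus T)\cup L$ are closed, and they cover~$U$. The
second set omits $t$, so the first equals $U$, by Claim~\ref{cl:min}(1).
\end{proof}

Put $Y:=f^{-1}(Q)$. For $y\in Y$, let $G_y$ be the component that contains
$f(y)$.

\begin{claim}\label{cl:comp}
Each $y\in Y$ maps $S$ into $G_y$ and maps $L$ into $\Sigma$.
\end{claim}

\begin{proof}
The set $\bigl(S\cap y^{-1}(Q)\bigr)\cup\bigl(L\cap y^{-1}(\Sigma)\bigr)$ is
closed, by~\eqref{eq:total}, and it contains every witness for $w,y$. So it
equals $U$, by Claim~\ref{cl:min}(2). By Claim~\ref{cl:sink}, all the states in
$y(S)$ lie in the component of $y(t)$. One of these states is $f(y)$.
\end{proof}

For $y\in Y$, we can now define the \emph{error} $e_y\colon S\to G_y$ and a map
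$y'\colon L\to G_y$ by
\[
e_y(s):=y(s)-f(y)\quad\text{and}\quad y'(\alpha):=y(\alpha)_{G_y}.
\]
The zeros of $e_y$ are the witnesses for $y$ in~$S$. Since $y$ is a
homomorphism,
\begin{equation}\label{eq:shift}
e_y(s\alpha)=e_y(s)+y'(\alpha)\qquad(s\in S,\ \alpha\in L).
\end{equation}
We are looking for a common zero of the errors. The coset hypothesis enters in
the next claim.

\begin{claim}\label{cl:malcev}
If $x,y,z\in Y$ and $G_x=G_y=G_z=G$, then $e_x-e_y+e_z=e_v$ for some $v\in Y$
with $G_v=G$.
\end{claim}

\begin{proof}
For $s\in S$, put $v(s):=x(s)-y(s)+z(s)\in G$. For $\alpha\in L$, let $v(\alpha)$
be a letter that translates $G$ by $x'(\alpha)-y'(\alpha)+z'(\alpha)\in\Sigma_G$.
Let $v$ be $0$ outside~$U$. Then $v$ is a homomorphism, by~$(\dagger)$. A witness
in $S$ for $x,y,z,v$, which exists by~\eqref{eq:local}, shows that
$f(v)=f(x)-f(y)+f(z)$.
\end{proof}

\begin{claim}\label{cl:count}
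For each $y\in Y$, let $\chi_y$ be a character of $G_y$. Then there is $s\in S$
with $\sum_{y\in Y}\chi_y(e_y(s))=0$.
\end{claim}

\begin{proof}
Sort the members of $Y$ into classes according to the pair $(G_y,\chi_y)$. There
are at most $\sum_G\abs G=\abs Q$ classes. Consider a class $\{y_1,\dots,y_r\}$,
with pair $(G,\chi)$. Starting from $e_{y_1}$, add the differences
$e_{y_j}-e_{y_1}$ one at a time. By Claim~\ref{cl:malcev}, the result is $e_z$
for some $z\in Y$ with $G_z=G$. So this class contributes
\[
\chi\bigl(e_{y_1}(s)+\dots+e_{y_r}(s)\bigr)
 =\chi\bigl(e_z(s)+(r-1)e_{y_1}(s)\bigr)
\]
to the sum, and its contribution vanishes if $s$ is a witness for $z,y_1$.
By~\eqref{eq:local}, a single $s\in S$ is a witness for all these pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P:=\prod_{y\in Y}G_y$, and define $e\colon S\to P$ by
$e(s):=(e_y(s))_{y\in Y}$. Let $K$ be the subgroup of $P$ generated by the
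elements $\overline\alpha:=(y'(\alpha))_{y\in Y}$, for $\alpha\in L$.
By~\eqref{eq:shift}, we have $e(s\alpha)=e(s)+\overline\alpha$. So
$e(S)\subseteq e(t)+K$, by Claim~\ref{cl:sink}.

Suppose that $e(t)\notin K$, and take a character $\chi$ of $P$ that vanishes on
$K$ but not at $e(t)$. Then $\chi(e(s))\ne0$ for every $s\in S$. This contradicts
Claim~\ref{cl:count}, applied to the restrictions $\chi_y$ of $\chi$ to the
factors of~$P$.

Hence $e(t)\in K$. As $K$ is finite, $-e(t)$ is a sum of elements
$\overline\alpha$, and so some $\sigma\in tL^*$ has $e(\sigma)=0$. This $\sigma$
is a witness for every member of~$Y$. Any other homomorphism $x$ has $f(x)=0$, so
$x(s)=0$ for some $s\in S$, by~\eqref{eq:local}. Since
$\sigma\in tL^*\subseteq sL^*$, we get $x(\sigma)=0=f(x)$. Thus $f$ is evaluation
at~$\sigma$.
\end{proof}

\section{A uniform bound}\label{sec:four}

The count in Claim~\ref{cl:count} is generous. By working with one prime at a
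time, we obtain a bound that does not depend on the algebra.

\begin{theorem}
If $\M$ is a letter-affine automatic algebra, then $\M$ is $4$-dualizable.
\end{theorem}

\begin{proof}
Follow Section~\ref{sec:main}, assuming only that $f$ is $4$-locally an
evaluation. Outside Claims~\ref{cl:malcev} and~\ref{cl:count}, we used witnesses
for at most three homomorphisms at a time, counting~$w$. Claim~\ref{cl:malcev}
served only to prove Claim~\ref{cl:count}. In the final step, we can replace
$\chi$ by one of its primary components. It is therefore enough to prove
Claim~\ref{cl:count} when the order of every $\chi_y$ is a power of one
prime~$p$. If $\Sigma$ is empty, then the groups $G_y$ are trivial and there is
nothing to prove. So we may assume that each $\Sigma_{G_y}$ is a coset of a
subgroup $H_y$ of~$G_y$.

Choose $z\in Y$ and $h\in H_z$ so that the order $m$ of $h$ is a power of $p$ and
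is as large as possible. For each $y\in Y$, the character $m\chi_y$ vanishes on
$H_y$, and so takes a single value $\gamma_y$ on $\Sigma_{G_y}$. These values are
elements of $p$-power order in $\QZ$, so they are multiples of one of them. Say
that $\gamma_y=n_y\gamma_x$ for all $y\in Y$, where $x\in Y$ is fixed. Define
\[
g_y(s):=\chi_y(e_y(s))-n_y\,\chi_x(e_x(s))\qquad(s\in S).
\]
By~\eqref{eq:shift}, we have $mg_y(s\alpha)=mg_y(s)$ for all $\alpha\in L$. So
$mg_y$ is constant, by Claim~\ref{cl:sink}, and it vanishes at a witness for
$w,x,y$. Thus $g_y$ takes values in the subgroup of $\QZ$ of order $m$. We
identify this subgroup with $\langle h\rangle$.

Let $\Gamma$ be the group of maps $g\colon S\to\langle h\rangle$ such that, for
each $\alpha\in L$, the difference $g(s\alpha)-g(s)$ is independent of~$s$. It
contains every $g_y$. For $g\in\Gamma$, define $z_g\colon A\to M$ to be $z+g$ on
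$S$ and $0$ outside $U$, and to send each $\alpha\in L$ to a letter that
translates $G_z$ by $z'(\alpha)+g(s\alpha)-g(s)$. Such a letter exists because
$h\in H_z$, and $z_g$ is a homomorphism by~$(\dagger)$. A witness for $w,z_g$
shows that $f(z_g)\in G_z$. Put $F(g):=f(z_g)-f(z)$. Since $z_g^{-1}(Q)=S$,
\[
\text{each witness $s$ for $z,z_g$ lies in $S$ and satisfies $g(s)=F(g)$.}
\]

We apply this three times. A witness for $z,z_g,z_{g'},z_{g+g'}$ shows that $F$
is additive. A witness for $z,z_{g_y},x,y$ shows that $F(g_y)=0$. Hence $F(g)=0$
for $g:=\sum_{y\in Y}g_y$. Finally, a witness $s$ for $z,z_g,x$ has $g(s)=0$ and
$e_x(s)=0$, and therefore
\[
\sum_{y\in Y}\chi_y(e_y(s))
 =g(s)+\Bigl(\sum_{y\in Y}n_y\Bigr)\chi_x(e_x(s))=0.\qedhere
\]
\end{proof}

\end{document}
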